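\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conv}[thm]{Convention}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\cR{\mathcal R}
\def\cY{\mathcal Y}
\def\cI{\mathcal I}
\def\dens{\operatorname{dens}}
\def\rk{\operatorname{rank}}
\def\re{\operatorname{Re}}

\begin{document}

\title{Pointwise multiple averages along good F{\o}lner sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a family of F{\o}lner sets in $\Z^r$ good if the pointwise ergodic theorem for bounded functions holds along it. We determine the pairs of linear maps for which the averages of
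\[f_1(T^{L_1n}x)f_2(T^{L_2n}x)\]
converge a.e. along every good family. In particular, Bourgain's double recurrence theorem fails along a F{\o}lner sequence in $\Z$ that satisfies the pointwise ergodic theorem in every $L^p$, $p>1$. For any number of functions, we prove convergence along every good family under a condition on the kernels of the maps. This gives the multi-parameter Furstenberg--Bergelson--Leibman conjecture for the cubic averages of any number of commuting transformations, and for all systems of pairwise non-proportional linear forms.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Pointwise convergence along good F{\o}lner sets}
A $\Z^d$-system $(X,\mu,T)$ consists of a probability space and a measure preserving action $h\mapsto T^h$ of $\Z^d$ on it. A {\it pattern} is a tuple $(L_1,\dots,L_k)$ of homomorphisms $\Z^r\to\Z^d$. This paper is about the a.e. convergence of the averages
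\begin{equation}\label{avg}
A_F(f_1,\dots,f_k)(x)=\frac1{|F|}\sum_{n\in F}f_1(T^{L_1n}x)\cdots f_k(T^{L_kn}x),
\end{equation}
where the $f_i$ are bounded and $F$ runs through F{\o}lner sets of $\Z^r$.

For convergence in $L^2$ the choice of F{\o}lner sets is irrelevant: after the work of Tao \cite{Tao}, Austin \cite{Au1} showed that (\ref{avg}) converges along all of them, to the same limit. For pointwise convergence the choice matters even when $k=1$. We call a family of F{\o}lner sets {\it good} if the ergodic averages of every bounded function on every $\Z^r$-system converge a.e. along it. The boxes $[N_1]\times\dots\times[N_r]$, where $[N]=\{1,\dots,N\}$ and $\min_jN_j\to\infty$, are good by the theorem of Dunford \cite{Du} and Zygmund \cite{Zy}. Tempered F{\o}lner sequences are good by the theorem of Lindenstrauss \cite{Li}.

For $k\ge2$, the main known pointwise results concern the cubes $[N]^r$, and they are of two kinds. Some rest on harmonic analysis. These include Bourgain's double recurrence theorem \cite{Bo} for the pattern $(an,bn)$, and the recent results of OpenAI \cite{OAI} on three powers of a transformation and on any number of powers of a mixing one. Others are proved within ergodic theory. These include the theorems on cubic averages of Assani \cite{As}, of Chu and Frantzikinakis \cite{CF}, of Huang, Shao and Ye \cite{HSY}, and of Donoso and Sun \cite{DS}.

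Less is known for other sets. The multi-parameter form of the Furstenberg--Bergelson--Leibman conjecture (see \cite{BL} and \cite[Conjecture 1.20]{BMSW}) predicts convergence along boxes, even for polynomial iterates. For one function it was proved by Bourgain, Mirek, Stein and Wright \cite{BMSW} for a single transformation, and by Hejna-{\L}y\.zwa, Kim, Langowski, Mirek, Song and Wright for commuting transformations (see \cite[Section 1.2]{So} for this and for the present state of the conjecture). Those theorems do not treat products of several functions.

We say that a pattern is {\it universal} if (\ref{avg}) converges a.e. along every good family, for every system and all bounded functions.

\begin{ques}\label{Q}
Which patterns are universal? In particular, does the double recurrence theorem hold along every good family?
\end{ques}

We answer this completely for two functions. A pair $(L_1,L_2)$ is {\it resonant} if there is a homomorphism $\theta$ from $\Z^d$ to some $\Q^m$ such that
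\[\theta L_1\ne\theta L_2\quad\text{and}\quad\ker\theta L_1=\ker\theta L_2.\]

\begin{thm}\label{THM1}
A pair $(L_1,L_2)$ is universal if and only if it is not resonant.

If it is resonant, there exist a F{\o}lner sequence $(F_m)$ that satisfies the pointwise ergodic theorem in $L^p$ for all $p>1$, an ergodic system, and functions $f_1,f_2$ of modulus one such that a.e.
\[\limsup_{m\to\infty}\re A_{F_m}(f_1,f_2)\ge\frac9{10},\qquad\liminf_{m\to\infty}\re A_{F_m}(f_1,f_2)\le-\frac9{10}.\]
\end{thm}

The pair $(an,bn)$ is resonant whenever $a,b$ are distinct and nonzero. So every proof of Bourgain's theorem must use more about intervals than the F{\o}lner property and the pointwise ergodic theorem in $L^p$, $p>1$.

For an arbitrary number of functions we obtain a sufficient condition. A pattern is {\it coherent} if, for every nonempty $I\subset[k]$, the subgroup
\[\sum_{i\in I}\ker L_i+\{n\in\Z^r: L_in=L_jn\text{ for all }i,j\in I\}\]
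has finite index in $\Z^r$.

\begin{thm}\label{THM2}
Every coherent pattern is universal.
\end{thm}

For example, for commuting invertible $T_1,\dots,T_d$, the cubic averages
\begin{equation}\label{cubic}
\frac1{N_1\cdots N_d}\sum_{n\in[N_1]\times\dots\times[N_d]}\ \prod_{\epsilon\in\{0,1\}^d}f_\epsilon(T_1^{\epsilon_1n_1}\cdots T_d^{\epsilon_dn_d}x)
\end{equation}
converge a.e. as $\min_jN_j\to\infty$. The case $N_1=\dots=N_d$ is due to Donoso and Sun \cite{DS}.

The two theorems also answer Question \ref{Q} for every $k$ when $d=1$ or $r=1$ (Corollary \ref{rankone}). We do not have a necessary and sufficient condition for general patterns with $k\ge3$. Also, the sets $F_m$ in Theorem \ref{THM1} are not boxes, so that theorem does not decide the conjecture for resonant pairs.

\subsection{Uniqueness of selected joinings}
Let the point $x$ choose a large set $F$ from the family, and consider the distribution of $(T^{L_1n}x,\dots,T^{L_kn}x)$ for $n\in F$. We call the limits of these distributions {\it selected joinings}. This device is taken from \cite{OAI}, where it is used for intervals. Pointwise convergence holds exactly when there is only one selected joining, so uniqueness here plays the part that unique ergodicity plays in \cite{HSY,DS}.

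A selected joining is invariant under $T^{L_1n}\times\dots\times T^{L_kn}$, but a priori not under the diagonal action. The point of our positive results is that, for the patterns above, this one invariance and the convergence of simpler patterns already determine the joining.

\subsection{Proof strategy and organization}
Section 2 contains the notation and the basic facts on selected joinings and relative weak mixing. In Section 3 we prove uniqueness, first for non-resonant pairs and then for coherent patterns. In Section 4 we construct the divergent example, by repeatedly translating pieces of a periodic configuration according to a quadratic function of the digits of their position. Section 5 gives the applications. Two facts about F{\o}lner sets are in the appendix.

\section{Background Material}

\subsection{Systems and patterns}
We write $\E_{n\in F}$ for the average over a finite set $F$, and $T^hf$ for $f\circ T^h$.

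\begin{conv}
Throughout, $G$ is a free abelian group of finite rank and $H$ is a finitely generated abelian group. The definitions of Section 1 are used for patterns $L_i\colon G\to H$ and for $H$-systems. We put $T_i^n=T^{L_in}$.
\end{conv}

Finitely many bounded functions on an $H$-system come from a factor which is a shift on $D^H$, with $D$ a compact polydisc. So we may assume that $X$ is a compact metric space and that $H$ acts by homeomorphisms. In Sections 2 and 3 all functions are real valued, which by multilinearity loses nothing.

A {\it F{\o}lner family} is a countable family $(F_\alpha)$ of nonempty finite subsets of $G$, together with an unbounded function $\alpha\mapsto|\alpha|\in\N$, such that $|F_\alpha\triangle(F_\alpha+n)|/|F_\alpha|\to0$ as $|\alpha|\to\infty$, for every $n\in G$. All limits along the family are taken as $|\alpha|\to\infty$. For boxes, $|\alpha|$ is the shortest side. We abbreviate $A_{F_\alpha}$ to $A_\alpha$.

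We use the norm convergence theorem in the following form.

\begin{thm}[Austin \cite{Au1}]\label{norm}
Let $S_1,\dots,S_k$ be commuting measure preserving actions of $K\cong\Z^s$ on $(X,\mu)$, and let $f_1,\dots,f_k\in L^\infty(\mu)$. There is $\psi\in L^\infty(\mu)$ such that, for every F{\o}lner sequence $(K_m)$ in $K$,
\[\lim_{m\to\infty}\ \sup_{v\in K}\Big\|\E_{u\in v+K_m}\prod_{i=1}^kS_i^uf_i-\psi\Big\|_2=0.\]
\end{thm}

\subsection{Selected joinings}
Fix a pattern, a system and a good family.

\begin{defn}
A probability measure $\lambda$ on $X^k$ is a {\it selected joining} if it is the weak$^*$ limit of measures
\[\lambda_b=\int_X\E_{n\in F_{\tau_b(x)}}\delta_{(T_1^nx,\dots,T_k^nx)}\,d\mu(x),\qquad b\in\N,\]
where each {\it selector} $\tau_b$ is a measurable choice of index with $|\tau_b(x)|\ge b$.
\end{defn}

Every sequence of selectors has a subsequence that defines a selected joining. We fix a selected joining $\omega$ that comes from constant selectors. It is invariant under the diagonal action $T^h\times\dots\times T^h$ of $H$, because the approximating measures are. The coordinates of $X^k$ are denoted by $y_1,\dots,y_k$.

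\begin{lem}\label{selected}
Let $f_1,\dots,f_k\in L^\infty(\mu)$, and let $\lambda$ be a selected joining with selectors $\tau_b$.
\begin{enumerate}
\item The marginals of $\lambda$ equal $\mu$, it is invariant under $T_1^n\times\dots\times T_k^n$ for all $n\in G$, and
\[\int f_1\otimes\dots\otimes f_k\,d\lambda=\lim_{b\to\infty}\int A_{\tau_b(x)}(f_1,\dots,f_k)(x)\,d\mu(x).\]
\item The averages $A_\alpha(f_1,\dots,f_k)$ converge a.e. if and only if $f_1\otimes\dots\otimes f_k$ has the same integral under all selected joinings.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $f$ be bounded and measurable. Since the family is good, $\E_{n\in F_\alpha}T_i^nf$ converges a.e., and its limit has integral $\int f\,d\mu$. Hence $\int f(y_i)\,d\lambda_b\to\int f\,d\mu$. This identifies the marginals. It also extends the limit formula from continuous to bounded functions, by approximating each $f_i$ in $L^1(\mu)$ by a continuous function with the same bound. The invariance follows from the F{\o}lner property.

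(2) If the averages converge a.e., then by (1) every selected joining gives the integral of their limit. Conversely, let $u^+$ and $u^-$ be the upper and lower limits of the averages. Let $\tau_b^\pm(x)$ be the first $\alpha$, in a fixed enumeration, such that $|\alpha|\ge b$ and the average at $x$ is within $1/b$ of $u^\pm(x)$. Along subsequences we obtain selected joinings that give the values $\int u^+d\mu$ and $\int u^-d\mu$. If these agree, then $u^+=u^-$ a.e.
\end{proof}

\subsection{Relative weak mixing along subgroups}\label{secW}
Let $S$ be a measure preserving action of $G$ on $(X,\mu)$, let $\cR$ be an invariant $\sigma$-algebra, and let $\mu\times_\cR\mu$ be the relatively independent square. For a subgroup $U\le G$, let $P_U$ be the conditional expectation on the sets of $(X^2,\mu\times_\cR\mu)$ that are invariant under $S^u\times S^u$ for all $u\in U$. Put
\[W(U)=\{f\in L^\infty(\mu):P_U(f\otimes f)=0\}.\]
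If $(U_m)$ is a F{\o}lner sequence in $U$, the mean ergodic theorem gives
\begin{equation}\label{Wformula}
\|P_U(f\otimes f)\|_2^2=\lim_{m\to\infty}\E_{u,u'\in U_m}\big\|\E(S^uf\cdot S^{u'}f|\cR)\big\|_2^2.
\end{equation}
Every $f\in W(U)$ satisfies $\E(f|\cR)=0$, since the integral of $P_U(f\otimes f)$ is $\|\E(f|\cR)\|_2^2$.

The next lemma is a dual form of the observation of Furstenberg and Katznelson \cite{FK} that an extension which is compact for two commuting groups is compact for the group they generate.

\begin{lem}\label{peel}
Let $U,V\le G$. If $\phi\in W(U+V)$ and $\phi$ is orthogonal to $W(V)$, then $\phi\in W(U)$.
\end{lem}

\begin{proof}
Assume that $|\phi|\le1$. Let $\Phi=P_U(\phi\otimes\phi)$, and let $\eta(x)$ be the conditional expectation of $\Phi(x,x')\phi(x')$ given $x$. Then $\langle\eta,\phi\rangle=\|\Phi\|_2^2$, so it is enough to show that $\eta\in W(V)$.

The function $\eta$ is the $L^2$ limit of
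\[\eta_m=\E_{u\in U_m}c_u\,S^u\phi,\qquad c_u=\E(\phi\cdot S^u\phi|\cR).\]
The $c_u$ are $\cR$-measurable and bounded by one. So for $v,v'\in V$,
\[\big|\E(S^v\eta_m\cdot S^{v'}\eta_m|\cR)\big|^2\le\E_{u,u'\in U_m}\big|\E(S^{u+v}\phi\cdot S^{u'+v'}\phi|\cR)\big|^2.\]
Integrating and letting $m\to\infty$, we get
\[\big\|\E(S^v\eta\cdot S^{v'}\eta|\cR)\big\|_2^2\le\big\langle(S^v\times S^v)\Phi,(S^{v'}\times S^{v'})\Phi\big\rangle.\]
Now average over $v$ and $v'$. By (\ref{Wformula}),
\[\|P_V(\eta\otimes\eta)\|_2\le\|P_V\Phi\|_2=\|P_{U+V}(\phi\otimes\phi)\|_2=0.\qedhere\]
\end{proof}

\section{Uniqueness of selected joinings}
In this section we prove the positive half of Theorem \ref{THM1}, and then Theorem \ref{THM2}.

\subsection{The case of two functions}
The following proposition is a joining version of the orthogonality argument in the proof of the return times theorem \cite{BFKO}; see also \cite{Ru}.

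\begin{prop}\label{lift}
Let $k=2$, fix a good family, and let $\cY$ be an $H$-invariant $\sigma$-algebra. Suppose that $A_\alpha(f_1,f_2)$ converges a.e. whenever $f_1$ and $f_2$ are bounded and $\cY$-measurable. Then it converges a.e. for every bounded $f_1$ and every bounded $\cY$-measurable $f_2$.
\end{prop}

\begin{proof}
Let $\cI$ be the $\sigma$-algebra of sets invariant under all $T_1^nT_2^{-n}$. By the mean ergodic theorem,
\begin{equation}\label{omega2}
\int f\otimes f\,d\omega=\|\E(f|\cI)\|_2^2,
\end{equation}
and $\E(f|\cI)$ is $\cY$-measurable when $f$ is. If $f_2$ is $\cI$-measurable, then $A_\alpha(f_1,f_2)=\E_{n\in F_\alpha}T_1^n(f_1f_2)$ converges. So we may assume that $f_2=f$ is $\cY$-measurable and $\E(f|\cI)=0$.

Let $\lambda$ be a selected joining with selectors $\tau_b$, and define $\phi$ by $\phi(y_1)=\E_\lambda(f(y_2)|y_1)$. The invariance of $\lambda$ gives $\phi(T_1^ny_1)=\E_\lambda(f(T_2^ny_2)|y_1)$. By Lemma \ref{selected},
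\begin{align*}
\|\phi\|_2^2=\int\phi\otimes f\,d\lambda
&=\lim_{b\to\infty}\int\E_{n\in F_{\tau_b(x)}}\phi(T_1^nx)f(T_2^nx)\,d\mu(x)\\
&=\lim_{b\to\infty}\int\E_{n\in F_{\tau_b(y_1)}}f(T_2^ny_2)f(T_2^ny_1)\,d\lambda.
\end{align*}
By hypothesis and Lemma \ref{selected}, $\lambda=\omega$ on $\cY\otimes\cY$. So the process $(f(T_2^ny_1)f(T_2^ny_2))_{n\in G}$ has the same law under $\lambda$ as under $\omega$. Under $\omega$ it is stationary, by diagonal invariance. Since the family is good, its averages converge $\lambda$-a.e., and the last limit equals $\int f\otimes f\,d\omega$. This is zero by (\ref{omega2}).

Thus $\int f_1\otimes f\,d\lambda=0$ for every selected joining $\lambda$, and Lemma \ref{selected} gives convergence.
\end{proof}

\begin{prop}\label{nonres}
A pair $L_1,L_2\colon G\to H$ which is not resonant is universal.
\end{prop}

\begin{proof}
We argue by induction on the rank of $H$. Let $\theta\colon H\to H\otimes\Q$ be the natural map. If $\ker\theta L_1=\ker\theta L_2$, then $\theta L_1=\theta L_2$. So $L_1=L_2$ on a subgroup of finite index, and we conclude by Lemma \ref{index}. This includes the case of rank zero.

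Otherwise, after exchanging $L_1$ and $L_2$ if necessary, there is $u\in G$ such that $L_1u=0$ and $v=L_2u$ has infinite order. Let $\cY$ be the $\sigma$-algebra of $T^v$-invariant sets. The corresponding factor is an $H/\Z v$-system, and the pair induced in $H/\Z v$ is not resonant. By induction, $\cY$ satisfies the hypothesis of Proposition \ref{lift}.

Every selected joining $\lambda$ is invariant under $T_1^u\times T_2^u=\mathrm{id}\times T^v$. Hence
\[\int f_1\otimes f_2\,d\lambda=\int f_1\otimes\E(f_2|\cY)\,d\lambda.\]
By Proposition \ref{lift} the right side does not depend on $\lambda$. Lemma \ref{selected} finishes the proof.
\end{proof}

\subsection{Coherent patterns}

\begin{proof}[Proof of Theorem \ref{THM2}]
Here $H=\Z^d$, and we argue by induction on $\sum_i\rk L_i$. A zero map contributes a factor that does not depend on $n$, and equal maps can be merged. So we may assume that the $L_i$ are distinct and nonzero. The case $k\le1$ holds by the definition of a good family. Let $k\ge2$.

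Put $K=\sum_i\ker L_i$. By coherence there is a subgroup $E$, on which all the $L_i$ agree, such that $K\cap E=0$ and $K+E$ has finite index. By Lemma \ref{index} we may assume that $G=K\oplus E$. This does not change the kernels or the ranks, and the pattern remains coherent with distinct maps. Define
\[L_{k+1}(u+w)=L_1w\qquad(u\in K,\ w\in E).\]
Then $\ker L_{k+1}=K$. If $\ker L_i=K$, then $L_i=L_{k+1}$. Since $L_1,\dots,L_k$ are distinct, we may number them so that $\ker L_1\ne K$. As $H$ is torsion free, it follows that $\rk L_{k+1}<\rk L_1$.

The pattern $(L_2,\dots,L_{k+1})$ is coherent: for a set of indices containing $k+1$, the sum of the kernels is $K$ and the maps agree on $E$. So the induction hypothesis gives:
\begin{itemize}
\item[(P1)] $(L_2,\dots,L_{k+1})$ is universal;
\item[(P2)] $(L_i)_{i\in[k]\setminus\{j\}}$ is universal for every $j\in[k]$.
\end{itemize}

Fix a system and a good family. We work with the selected joinings on $X^{k+1}$ of the enlarged pattern $(L_1,\dots,L_{k+1})$. Let $\lambda$ be any one of them, and let $\omega$ come from constant selectors. Write $z=(y_2,\dots,y_{k+1})$. Let $\cR$ be the $\sigma$-algebra on $X$ generated by the functions
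\begin{equation}\label{dual}
D(y_1)=\E_\omega\Big(\prod_{i=2}^{k+1}g_i(y_i)\,\Big|\,y_1\Big),\qquad g_i\in L^\infty(\mu).
\end{equation}
It is $H$-invariant, by the diagonal invariance of $\omega$. For bounded $f$ and $\Gamma$, the definition gives
\begin{equation}\label{char}
\int f(y_1)\Gamma(z)\,d\omega=\int\E(f|\cR)(y_1)\Gamma(z)\,d\omega.
\end{equation}

\medskip
{\bf Claim 1:} If $f_1$ is $\cR$-measurable, then $f_1\otimes\dots\otimes f_{k+1}$ has the same integral under $\lambda$ and under $\omega$.

The functions (\ref{dual}) serve as the reducible functions of Walsh \cite{Wa}, in the language of joinings (compare \cite{Au2}). By Lemma \ref{selected}, we must show that $A_\alpha(f_1,\dots,f_{k+1})$ converges a.e.

Suppose first that $f_1=D_1\cdots D_m$, where $D_s$ is given by (\ref{dual}) with functions $g_{s,i}$. The invariance of $\omega$ under $T_1^n\times\dots\times T_{k+1}^n$ gives
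\[D_s(T_1^ny_1)=\E_\omega\Big(\prod_{i=2}^{k+1}g_{s,i}(T_i^ny_i)\,\Big|\,y_1\Big).\]
Let $\omega^{(m)}$ be the relatively independent joining of $m$ copies of $\omega$ over the first coordinate, with coordinates $(x,z^1,\dots,z^m)$. With the diagonal action it is an $H$-system. On it, define
\[\widetilde f_i(x,z^1,\dots,z^m)=f_i(x)\prod_{s=1}^mg_{s,i}(y_i^s),\qquad 2\le i\le k+1.\]
Let $\widetilde A_\alpha$ be the average of these functions for the pattern $(L_2,\dots,L_{k+1})$. Then
\[A_\alpha(f_1,\dots,f_{k+1})(x)=\E_{\omega^{(m)}}(\widetilde A_\alpha\,|\,x).\]
By (P1), $\widetilde A_\alpha$ converges a.e. By bounded convergence, so does the left side.

The linear span of these products is dense in $L^1(\cR)$. Also, when $f_2,\dots,f_{k+1}$ are bounded by one and $f$ is bounded, goodness gives
\[\int\limsup_\alpha|A_\alpha(f,f_2,\dots,f_{k+1})|\,d\mu\le\|f\|_1.\]
So convergence passes to all bounded $\cR$-measurable $f_1$, and Claim 1 follows.

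\medskip
Now fix $f_2,\dots,f_k$ bounded by one, and put
\[\Gamma(z)=\prod_{i=2}^kf_i(y_i),\qquad\phi(y_1)=\E_\lambda(\Gamma|y_1),\qquad\phi_0=\phi-\E(\phi|\cR).\]
We will show that $\phi_0=0$. We use the notation of Section \ref{secW} for the action $S=T_1$ and the $\sigma$-algebra $\cR$.

\medskip
{\bf Claim 2:} For $2\le j\le k$, the function $\phi_0$ is orthogonal to $W(\ker L_j)$.

Let $U=\ker L_j$ and $f_1\in W(U)$. Since $\E(f_1|\cR)=0$, we have $\langle f_1,\phi_0\rangle=\int f_1(y_1)\Gamma\,d\lambda$. The action of $U$ preserves $\lambda$ and fixes $y_j$. Averaging over $U_m$ and applying the Cauchy--Schwarz inequality, we get
\[|\langle f_1,\phi_0\rangle|^2\le\E_{u,u'\in U_m}\int\prod_{i\in[k]\setminus\{j\}}(T_i^uf_i\cdot T_i^{u'}f_i)(y_i)\,d\lambda.\]
By (P2) and Lemma \ref{selected}, we can replace $\lambda$ by $\omega$ here. By (\ref{char}), the right side is then at most
\[\E_{u,u'\in U_m}\big\|\E(T_1^uf_1\cdot T_1^{u'}f_1|\cR)\big\|_1.\]
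This tends to zero by (\ref{Wformula}), which proves Claim 2.

\medskip
{\bf Claim 3:} $\phi_0\in W(K)$.

Take $f_1=\phi_0$. Let $(K_m)$ be a F{\o}lner sequence in $K$, and let $\psi$ be given by Theorem \ref{norm} for the restrictions of $T_1,\dots,T_k$ to $K$. Put
\[\Psi_m(y_1,z)=\E_{u\in K_m}\prod_{i=1}^kf_i(T_i^uy_i).\]
Let $n=v+w$ with $v\in K$ and $w\in E$. The maps $T_1^w,\dots,T_{k+1}^w$ coincide and $T_{k+1}^v$ is the identity. Hence
\[\int\big|\Psi_m(T_1^nx,\dots,T_{k+1}^nx)-\psi(T_{k+1}^nx)\big|^2d\mu(x)=\Big\|\E_{u\in v+K_m}\prod_{i=1}^kT_i^uf_i-\psi\Big\|_2^2.\]
As $m\to\infty$, the right side tends to zero uniformly in $n$. The function $|\Psi_m-\psi(y_{k+1})|^2$ is a finite sum of product functions, so Lemma \ref{selected} shows that $\Psi_m\to\psi(y_{k+1})$ in $L^2(\omega)$. Thus $\psi(y_{k+1})$ is the orthogonal projection of $\phi_0(y_1)\Gamma$ onto the $K$-invariant functions. By (\ref{char}),
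\[\|\psi\|_2^2=\int\phi_0(y_1)\Gamma(z)\psi(y_{k+1})\,d\omega=0.\]
Therefore $\Psi_m\to0$ in $L^2(\omega)$.

Let $\Omega$ be the law of $(x,y_1,z)$, where $(y_1,z)$ has law $\lambda$, and $x$ has law $\mu$ and is relatively independent of $(y_1,z)$ over the factor $\cR$ of $y_1$. The pair $(x,y_1)$ has law $\mu\times_\cR\mu$. The pair $(x,z)$ has law $\omega$, because Claim 1 and (\ref{char}) give, for bounded $f$ and every bounded product function $\Gamma'$,
\[\int f(x)\Gamma'(z)\,d\Omega=\int\E(f|\cR)(y_1)\Gamma'(z)\,d\lambda=\int f(y_1)\Gamma'(z)\,d\omega.\]
So $\Psi_m(x,z)\to0$ in $L^2(\Omega)$. By relative independence and the invariance of $\lambda$,
\[\E_\Omega\big(\Psi_m(x,z)\,\big|\,x,y_1\big)=\E_{u\in K_m}\phi_0(T_1^ux)\phi(T_1^uy_1).\]
Hence $P_K(\phi_0\otimes\phi)=0$. Conditioning further on $x$ alone gives $P_K(\phi_0\otimes\E(\phi|\cR))=0$. Subtracting, we obtain Claim 3.

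\medskip
By Claims 2 and 3, we can apply Lemma \ref{peel} to remove $\ker L_k,\dots,\ker L_2$ from $K$ one at a time. We get $\phi_0\in W(\ker L_1)$. This subgroup acts trivially, so (\ref{Wformula}) gives $\E(\phi_0^2|\cR)=0$, that is, $\phi_0=0$. So $\phi$ is $\cR$-measurable. By Claim 1 and (\ref{char}), every bounded $f_1$ satisfies
\[\int f_1(y_1)\Gamma\,d\lambda=\int\E(f_1|\cR)(y_1)\Gamma\,d\lambda=\int f_1(y_1)\Gamma\,d\omega.\]
Since $\lambda$ was arbitrary, Lemma \ref{selected} shows that $A_\alpha(f_1,\dots,f_k,1)$ converges a.e.
\end{proof}

\section{The existence of divergent averages}
This section proves the remaining half of Theorem \ref{THM1}. We fix a resonant pair $L_1,L_2\colon\Z^r\to\Z^d$.

The construction uses products of two independent variables in a two-parameter family of sets. In this it resembles Fefferman's example for double Fourier series \cite{Fe} and its use for bi-parameter bilinear operators in \cite{MPTT}.

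\subsection{A good F{\o}lner sequence}
Let $N,J,Q\in\N$ with $Q>\max(2N,J^J)$, and let $n_0\in\Z^r\setminus\{0\}$. Write $i'=2J+1-i$. For $j\in[J]$, put
\begin{align*}
B_j&=\Big\{\sum_{i=1}^ja_iQ^i:a_i\in[J^{j-i}]\Big\},&
B_j'&=\Big\{\sum_{i=j}^Ja_{i'}Q^{i'}:a_{i'}\in[J^{i-j}]\Big\},\\
P_j&=[N]^r+B_jn_0,&
P_j'&=\{-N,\dots,N\}^r+B_j'n_0,
\end{align*}
and
\[F_j=[N]^r+(B_j+B_j')n_0.\]
Each element of these sets has a unique representation of the displayed form. We call $(F_1,\dots,F_J)$ a {\it block of width} $N$. The base $Q$ digits of any $a\in B_j+B_j'$ satisfy
\begin{equation}\label{digits}
a_ja_{j'}=1,\qquad a_ia_{i'}=0\quad\text{for }i\in[J]\setminus\{j\}.
\end{equation}

A sequence of blocks of widths $N_b\to\infty$ is {\it separated} if, for each $b$, the sets $P_j,P_j'$ of all the earlier blocks lie in $[-N_b,N_b]^r$.

\begin{lem}\label{good}
The concatenation of a separated sequence of blocks is a F{\o}lner sequence that satisfies the pointwise ergodic theorem in $L^p$ for every $p>1$.
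\end{lem}

\begin{proof}
All the sets of the $b$-th block are disjoint unions of cubes of side at least $N_b$. This gives the F{\o}lner property for the $F_j$, the $P_j$ and the $P_j'$.

List the sets $P_j$ block by block, with $j$ increasing inside each block. Consider one of them, in a block with parameters $N,J,Q,n_0$. If $P$ comes earlier in the list, then $P_j-P$ is contained in
\[\{-2N,\dots,2N\}^r+\Big\{Q^j+\sum_{i<j}a_iQ^i:a_i\in\Z,\ -J^{j-i-1}<a_i\le J^{j-i}\Big\}n_0.\]
This set does not depend on $P$ and has at most $5^r(1+1/J)^J|P_j|\le3\cdot5^r|P_j|$ elements. So the list is tempered. The same count applies to the $P_j'$, listed with $j$ decreasing inside each block. By Theorem \ref{lind}, the two maximal operators $M$ and $M'$ are bounded on $L^p$.

The uniform measure on $[N]^r$ is at most $3^r$ times its convolution with the uniform measure on $\{-N,\dots,N\}^r$. So for every $\Z^r$-system $(X,\mu,S)$,
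\[\big|\E_{n\in F_j}S^nf\big|\le3^r\,\E_{n\in P_j}\E_{n'\in P_j'}S^{n+n'}|f|\le3^rMM'|f|.\]
This is a maximal inequality in $L^p$. Convergence is clear for invariant functions and for coboundaries of bounded functions, and these span a dense subspace of $L^p$ when $p<\infty$.
\end{proof}

\subsection{Tuned pairs}
We first put the pattern in a normal form.

\begin{lem}\label{algebra}
There exist a finite dimensional algebra $R=\Q[t]/(P)$, in which $t$ is invertible and $t\ne1$, and homomorphisms $\theta\colon\Z^d\to R$ and $\rho\colon\Z^r\to R$, such that $\rho(\Z^r)$ spans $R$ and
\[\theta L_1=\rho,\qquad\theta L_2=t\rho.\]
\end{lem}

\begin{proof}
Let $\theta_0\colon\Z^d\to\Q^m$ be as in the definition of resonance. Let $V_0$ be the quotient of $\Q^r$ by the common kernel, and let $C_1\ne C_2$ be the injective maps $V_0\to\Q^m$ induced by $\theta_0L_1$ and $\theta_0L_2$. There is a linear map $\sigma\colon\Q^m\to V_0$ such that $\sigma C_1$ and $\sigma C_2$ are invertible and distinct, since these are three nonempty Zariski open conditions. Composing with $(\sigma C_1)^{-1}$, we may assume that $\sigma C_1$ is the identity. Make $V_0$ a $\Q[t]$-module by letting $t$ act as $\sigma C_2$. Decompose it into cyclic modules, and project onto one on which $t$ is not the identity.
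\end{proof}

Let $V=R\otimes\R$. We identify $V$ with $\R^v$ by the basis $1,t,\dots,t^{v-1}$. We write $\Lambda=\Z^v$, use the supremum norm $|\cdot|$, and take integer parts coordinatewise. Products of elements of $V$ are taken in the algebra.

A function or set on $V$ has {\it period} $q\in\N$ if it is invariant under $q\Lambda$. A periodic Borel set $Z$ has a Lebesgue density $\dens(Z)$. Invertible rational linear maps preserve periodicity and density.

Fix a rational linear functional $\xi$ on $V$ with $\xi(t-1)=1/2$, and write $e(s)=\exp(2\pi is)$. Let $f,g$ be periodic Borel functions of modulus one on $V$. For a finite set $F\subset\Z^r$, put
\[C_F(y,y')=\E_{n\in F}f(y+\rho n)\,g(y'+t\rho n).\]
The summand is periodic in $n$, and we let $C(y,y')$ denote its mean over $\Z^r$.

\begin{defn}
The pair $(f,g)$ is {\it $\epsilon$-tuned} if
\[\big|C(y,y')-e(\xi(ty-y'))\big|\le\epsilon\quad\text{whenever}\quad|ty-y'|\le|t-1|+1.\]
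\end{defn}

The functions $f(y)=e(\xi(ty))$ and $g(y)=e(-\xi(y))$ form a $0$-tuned pair. To keep a pair tuned while we modify it, we need a version of Rokhlin's lemma for multiplication by $t$.

\begin{lem}\label{types}
For every $\delta>0$ there is a periodic Borel map $\kappa_0\colon V\to\{t^s:s\in\Z\}$ with finite range, locally constant outside a closed periodic null set $\Sigma$, such that
\[\dens\{y:\kappa_0(ty)\ne t\kappa_0(y)\}<\delta.\]
\end{lem}

\begin{proof}
Let $\zeta(y)$ be the coefficient of $t^{v-1}$ in $y$. For nonzero $a\in R$, the functional $y\mapsto\zeta(ay)$ is nonzero. Let $S$ be the order of $t$ if this is finite, and let $S>4/\delta$ otherwise. Put $\chi(y)=\lfloor m\zeta(y)\rfloor\bmod m$. If $m$ is large, then for $y$ outside a set of density less than $\delta/2$,
\begin{equation}\label{distinct}
\chi(t^{-s}y)\ne\chi(t^{-s'}y)\quad\text{whenever }0\le s,s'\le S\text{ and }t^s\ne t^{s'}.
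\end{equation}
Given a linear order on $\Z/m\Z$, let $\kappa_0(y)=t^s$, where $s\in[S]$ is the first index that minimizes $\chi(t^{-s}y)$. Its discontinuities lie in a locally finite periodic union of hyperplanes.

Suppose that (\ref{distinct}) holds. If $t$ has finite order, then $\kappa_0(ty)=t\kappa_0(y)$. Otherwise the same identity holds unless the minimum over $0\le s\le S$ is attained at $0$ or at $S$. For a uniformly random order, this event has probability $2/(S+1)<\delta/2$. So some order has the required property.
\end{proof}

\subsection{The inductive step}

\begin{prop}\label{step}
Let $(f,g)$ be an $\epsilon$-tuned pair of period $q$, and let $\delta,\ell>0$. Let $N\in\N$ be such that $N\rho(\Z^r)$ and $Nt\rho(\Z^r)$ lie in $q\Lambda$. There exist a block $(F_1,\dots,F_J)$ of width $N$, a Borel map $\beta\colon V\to V$, and a periodic set $Z$ with $\dens(Z)>1-\delta$, such that the functions
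\[\widetilde f(y)=f(y+\beta(y)),\qquad\widetilde g(y)=g(y+\beta(y))\]
are periodic and the following hold. Here $\widetilde C$ denotes their averages.
\begin{enumerate}
\item For $x\in Z$, the map $\beta$ is constant on the ball of radius $\ell$ about $x$.
\item For $x\in Z$ and each $\sigma\in\{1,-1\}$, there is $j\in[J]$ with $|\widetilde C_{F_j}(x,x)-\sigma|\le\epsilon+\delta$.
\item The pair $(\widetilde f,\widetilde g)$ is $(\epsilon+2\delta)$-tuned.
\end{enumerate}
\end{prop}

\begin{proof}
The choice of $N$ gives $C_{[N]^r}=C$. We choose the parameters in the following order.
\begin{itemize}
\item Take $\kappa_0$ and $\Sigma$ from Lemma \ref{types}, and let $\mathcal T$ be the range of $\kappa_0$.
\item Take $D\in\N$ and $n_0\in\Z^r$ with $\rho n_0=D$, and with $D\kappa^{-1},Dt\kappa^{-1}\in\Lambda$ for all $\kappa\in\mathcal T$.
\item Take $\eta>0$ such that $|z|\le\eta$ implies $|(t-1)z|\le1$ and $|e(\xi((t-1)z))-1|\le\delta$.
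\item Take $c_1,\dots,c_J\in R$ such that, for every $\kappa\in\mathcal T$, the set $\{t\kappa^{-1}D^2c_j:j\in[J]\}+q\Lambda$ is $\eta$-dense in $V$.
\item Finally, let $Q$ be a large factorial. In particular, $Q\kappa c_juu'\in q\Lambda$ for all $\kappa\in\mathcal T$, $j\in[J]$ and $u,u'\in\Lambda$.
\end{itemize}
The parameters $N,J,Q,n_0$ define the block. Implied constants below do not depend on $Q$. Put
\begin{equation}\label{beta}
\begin{gathered}
\kappa(y)=\kappa_0(y/Q^{2J+1}),\qquad u_i(y)=\big\lfloor\kappa(y)^{-1}y/Q^i\big\rfloor\quad(i\in[2J]),\\
\beta(y)=\kappa(y)\sum_{i=1}^Jc_i\,u_i(y)\,u_{i'}(y).
\end{gathered}
\end{equation}
Modulo $q\Lambda$, the value $\beta(y)$ depends only on $\kappa(y)$ and on the $u_i(y)$ modulo $Q\Lambda$. These are periodic in $y$, so $\widetilde f$ and $\widetilde g$ are periodic.

Let $Z$ be the set of $x$ such that $x/Q^{2J+1}$ is at distance at least $Q^{-1/2}$ from $\Sigma$, and all coordinates of $\kappa^{-1}x/Q^i$, for $\kappa\in\mathcal T$ and $i\in[2J]$, are at distance at least $Q^{-1/2}$ from $\Z$. This set is periodic and $\dens(Z)\to1$ as $Q\to\infty$. For any fixed radius and large $Q$, the functions $\kappa$ and $u_i$ are constant on the balls of that radius about points of $Z$. This proves (1).

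\medskip
{\bf Proof of (2).} Let $x\in Z$ and $\kappa=\kappa(x)$. Let $n=m+an_0\in F_j$, where $m\in[N]^r$ and $a=\sum_{i=1}^{2J}a_iQ^i$. For $s\in\{1,t\}$ we have $s\rho n=O(Q^{2J})$, so $\kappa(x+s\rho n)=\kappa$. Moreover,
\[\frac{\kappa^{-1}(x+s\rho n)}{Q^i}=\frac{\kappa^{-1}x}{Q^i}+s\kappa^{-1}D(a_i+a_{i+1}Q+\cdots)+O(Q^{-1}).\]
The middle term lies in $\Lambda$. Since $x\in Z$, the error term does not affect the integer part. Therefore
\[u_i(x+s\rho n)\equiv u_i(x)+s\kappa^{-1}Da_i\pmod{Q\Lambda}.\]
Substituting in (\ref{beta}) and using (\ref{digits}), we obtain
\[\beta(x+s\rho n)\equiv\beta(x)+s\,w(a)+s^2\kappa^{-1}D^2c_j\pmod{q\Lambda},\]
where $w(a)=D\sum_{i=1}^Jc_i\big(a_iu_{i'}(x)+a_{i'}u_i(x)\big)$ depends on neither $m$ nor $s$.

Fix any $p\in q\Lambda$. Averaging first over $m$, we get
\[\widetilde C_{F_j}(x,x)=\E_{a\in B_j+B_j'}\,C\big(y_1(a),y_t(a)\big),\]
where
\[y_s(a)=x+\beta(x)-p+s\big(Da+w(a)\big)+s^2\kappa^{-1}D^2c_j.\]
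The terms that are linear in $s$ cancel in the difference
\[ty_1(a)-y_t(a)=(t-1)\big(x+\beta(x)-p-t\kappa^{-1}D^2c_j\big),\]
so this difference does not depend on $a$. By the choice of the $c_j$, we can pick $j$ and $p$ so that the last bracket is within $\eta$ of $0$, or within $\eta$ of $1$, as we wish. In both cases the difference has norm at most $|t-1|+1$. Since $(f,g)$ is $\epsilon$-tuned and $e(\xi(t-1))=-1$, we obtain (2).

\medskip
{\bf Proof of (3).} Let $Z'$ be the set of $x\in Z$ such that $tx\in Z$ and $\kappa(tx)=t\kappa(x)$. By Lemma \ref{types}, $\dens(Z')>1-\delta$ when $Q$ is large. For $x\in Z'$ we have $u_i(tx)=u_i(x)$ for all $i$, and hence
\[\beta(tx)=t\beta(x).\]

Let $|ty-y'|\le|t-1|+1$, and let $\Pi$ be a fundamental parallelepiped of the lattice $\rho(\Z^r)$. The set of $n\in\Z^r$ for which $y+\rho n+\Pi$ meets $Z'$ is periodic. It has density at least $1-\delta$, because the distinct sets of this form tile $V$.

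Take such an $n$, and a point $x\in Z'$ in its tile. For $m\in[N]^r$, the points $y+\rho(n+m)$ and $y'+t\rho(n+m)$ are within $O(1)$ of $x$ and $tx$, respectively. So for large $Q$, the map $\beta$ takes the values $\beta(x)$ and $t\beta(x)$ at them. It follows that
\[\widetilde C_{n+[N]^r}(y,y')=C\big(y+\rho n+\beta(x),\ y'+t\rho n+t\beta(x)\big).\]
This is within $\epsilon$ of $e(\xi(ty-y'))$, since $(f,g)$ is $\epsilon$-tuned. Taking the mean over all $n\in\Z^r$ gives (3).
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem \ref{THM1}]
By Proposition \ref{nonres}, only the resonant case remains. Let $\delta_b=2^{-b}/100$. Starting from the $0$-tuned pair, we apply Proposition \ref{step} with $\delta=\delta_b$ for $b=1,2,\dots$. At each stage we take $N$ so large that the blocks are separated. We take $\ell$ larger than $q+\max(|\rho n|,|t\rho n|)$ for all $n$ in the sets $F$ of the earlier blocks. We obtain a sequence of blocks and a sequence of pairs $(f^{(b)},g^{(b)})$, all of which are $(2/100)$-tuned. Let $(F_m)$ be the concatenation of the blocks. By Lemma \ref{good}, it has the required pointwise ergodic theorem.

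Say that a pair {\it oscillates at $x$ in block $a$} if this block contains sets $F,F'$ with $\re C_F(x,x)\ge9/10$ and $\re C_{F'}(x,x)\le-9/10$. For $a\le b$, let $O_{a,b}$ be the periodic set of $x$ at which $(f^{(b)},g^{(b)})$ oscillates in block $a$. By (2), $\dens(O_{a,a})\ge1-\delta_a$.

Let $a<b$, and let $q,Z,\beta$ be those of stage $b$. Tile $V$ by the cubes $p+[0,q)^v$, $p\in q\Lambda$. The cubes that meet $Z$ have density at least $1-\delta_b$. Suppose that a cube contains $x_0\in Z$. By (1), a point $x$ of this cube lies in $O_{a,b}$ if and only if $x+\beta(x_0)\in O_{a,b-1}$. Since $O_{a,b-1}$ has period $q$, the proportion of such $x$ in the cube is $\dens(O_{a,b-1})$. Hence $\dens(O_{a,b})\ge\dens(O_{a,b-1})-\delta_b$, and so
\begin{equation}\label{persist}
\dens(O_{a,b})\ge1-2\delta_a\qquad\text{for all }b\ge a.
\end{equation}

Let $\mathbb S$ be the unit circle, and let $X=(\mathbb S\times\mathbb S)^{\Z^d}$ with the shift action $T$. Let $f_1,f_2$ be the two coordinates at the origin. Let $\mu_b$ be the law of the configuration
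\[\big(f^{(b)}(x+\theta h),\,g^{(b)}(x+\theta h)\big)_{h\in\Z^d},\]
where $x$ is uniform in a period cell. It is shift invariant. By Lemma \ref{algebra}, the value of $A_F(f_1,f_2)$ at this configuration is $C_F(x,x)$.

Let $\mu$ be a weak$^*$ limit point of $(\mu_b)$. Let $O_a\subset X$ be the set where $\re A_F(f_1,f_2)\ge9/10$ and $\re A_{F'}(f_1,f_2)\le-9/10$ for some $F,F'$ in block $a$. It is closed, so (\ref{persist}) gives $\mu(O_a)\ge1-2\delta_a$. By the Borel--Cantelli lemma, $\mu$-a.e. point lies in $O_a$ for all large $a$. The same is then true for almost every ergodic component of $\mu$, and any such component gives the required system.
\end{proof}

\section{Applications to pointwise results}
We now check the hypotheses of the main theorems for some familiar patterns.

\begin{cor}\label{boxes}
Let all functions be bounded and all transformations be invertible, measure preserving and commuting. The averages of each of the following expressions converge a.e. along boxes whose shortest side tends to infinity, and along every tempered F{\o}lner sequence:
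\begin{enumerate}
\item $\prod_{\epsilon\in\{0,1\}^d}f_\epsilon(T_1^{\epsilon_1n_1}\cdots T_d^{\epsilon_dn_d}x)$, over $n\in\Z^d$;
\item $\prod_{i=1}^kf_i(T_i^{\ell_i(n)}x)$, over $n\in\Z^r$, where the $\ell_i\colon\Z^r\to\Z$ are nonzero and pairwise non-proportional linear forms;
\item $\prod_{i=1}^kf_i(T^{m+M_in}x)$, over $(m,n)\in\Z^d\times\Z^s$, where $T$ is an action of $\Z^d$ and the $M_i\colon\Z^s\to\Z^d$ are arbitrary homomorphisms.
\end{enumerate}
\end{cor}

\begin{proof}
Both families are good, so by Theorem \ref{THM2} we only need coherence. Fix a nonempty set $I$ of maps of the pattern. In (1), each standard basis vector is either killed by some map of $I$ or fixed by all of them. In (2), there is nothing to check if $I$ is a singleton, and otherwise two of the kernels already generate a subgroup of finite index. In (3), all the maps agree on $\Z^d\times\{0\}$, and each kernel $\{(-M_in,n)\}$ is a complement of this subgroup.
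\end{proof}

Part (1) is the convergence of (\ref{cubic}). Part (3) extends the averaged multiple ergodic theorems of \cite{HSY,DS}, where $m$ and $n$ have the same range. Here the range of $m$ may grow arbitrarily slowly compared with that of $n$.

\begin{cor}\label{rankone}
Let $L_1,\dots,L_k$ be distinct maps of rank one. The pattern is universal if and only if their kernels are pairwise distinct.
\end{cor}

\begin{proof}
If the kernels are distinct, the pattern is coherent as in Corollary \ref{boxes}(2). If two of the maps have the same kernel, they form a resonant pair, with $\theta$ the inclusion of $\Z^d$ in $\Q^d$. Apply Theorem \ref{THM1} to this pair and take the other functions equal to one.
\end{proof}

When $d=1$ or $r=1$, every nonzero map has rank one. So Corollary \ref{rankone} answers Question \ref{Q} in these cases.

\begin{rem}
Coherence is not necessary in general. Consider $L_1n=(n_1,n_2,n_3)$ and $L_2n=(n_2,n_3,n_4)$ on $\Z^4$. The kernels span a subgroup of rank two and the maps agree on a subgroup of rank one, so the pair is not coherent. Suppose that $\ker\theta L_1=\ker\theta L_2$. Testing on the basis vectors $e_4,e_3,e_2$ in turn gives $\theta e_3=\theta e_2=\theta e_1=0$. So the pair is not resonant, and it is universal by Theorem \ref{THM1}.
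\end{rem}

\appendix
\section{Facts about F{\o}lner sets}

\subsection{Tempered sequences}
A F{\o}lner sequence $(P_m)$ in $\Z^r$ is {\it tempered} if there is a constant $C$ such that $\big|\bigcup_{l<m}(P_m-P_l)\big|\le C|P_m|$ for all $m$.

\begin{thm}[Lindenstrauss \cite{Li}]\label{lind}
Let $(P_m)$ be a tempered F{\o}lner sequence and let $(X,\mu,S)$ be a $\Z^r$-system. Then $\E_{n\in P_m}S^nf$ converges a.e. for every $f\in L^1(\mu)$. The operator $Mf=\sup_m\E_{n\in P_m}S^n|f|$ is of weak type $(1,1)$, and hence is bounded on $L^p(\mu)$ for $p>1$.
\end{thm}

\subsection{Subgroups of finite index}

\begin{lem}\label{index}
Let $G'\le G$ have finite index. If the restriction of a pattern to $G'$ is universal, then so is the pattern.
\end{lem}

\begin{proof}
Let $(F_\alpha)$ be a good family in $G$, let $a\in G$, and put $F_\alpha'=(F_\alpha-a)\cap G'$. The F{\o}lner property gives $|F_\alpha'|/|F_\alpha|\to1/[G:G']$. It follows that the $F_\alpha'$ with $|\alpha|$ large form a F{\o}lner family in $G'$.

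This family is good. Indeed, let $(Y,\nu,S)$ be a $G'$-system. The induced $G$-system consists of $[G:G']$ copies of $Y$ permuted by $G$, and the stabilizer $G'$ of the first copy acts on it by $S$. Extend $f\in L^\infty(\nu)$ by zero to the other copies. For $y$ in the first copy,
\[\E_{n\in F_\alpha}f(S^{n-a}y)=\frac{|F_\alpha'|}{|F_\alpha|}\,\E_{n\in F_\alpha'}f(S^ny),\]
and the left side converges a.e.

Finally, the coset $a+G'$ contributes
\[\frac{|F_\alpha'|}{|F_\alpha|}\,A_{F_\alpha'}(T_1^af_1,\dots,T_k^af_k)\]
to $A_{F_\alpha}(f_1,\dots,f_k)$. Each of these finitely many terms converges a.e.
\end{proof}

\end{document}
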